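\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\End{{\rm End\,}}
\def\Hom{{\rm Hom\,}}
\def\Fin{{\rm Fin\,}}
\def\cf{{\rm cf\,}}
\def\cont{2^{\aleph_0}}
\def\rest{{\upharpoonright}}
\def\Pf{{\bf Proof.} }
\def\QED{\hfill$\square$\medskip}

\begin{document}

\title{THE CARDINALITIES OF MODULES WITH PRESCRIBED ENDOMORPHISM RING
MODULO FINITE RANK}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $R$ be a countable principal ideal domain which is not a field, for
instance $R=\Z$. Algebras are $R$-algebras with $1\neq 0$. We say that a
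torsion-free $R$-module $G$ {\em realizes} the algebra $A$ if
$$\End_R G=A\oplus\Fin G, \eqno(FIN)$$
where $\Fin G$ is the ideal of endomorphisms of finite rank. This is the
natural form of a realization theorem for separable modules, the pure
submodules of products of copies of $R$. It is also the natural form for
$\aleph_0$-cotorsion-free modules, where ranks are taken over the
completion of $R$; see Section 3. Our question is which cardinals
$\lambda$ occur as $|G|$.

The constructions of Corner, G\"obel \cite{CG} and Dugas, G\"obel
\cite{DG} rest on Shelah's Black Box and need
$$\lambda^{\aleph_0}=\lambda. \eqno(CARD)$$
In the separable case $A$ is $R$-free, and \cite{DG} imposes a further
condition on uncountable $A$. Later G\"obel, Herden and Salazar Pedroza
\cite{GHS} obtained arbitrarily large $\aleph_k$-free separable groups
with (FIN). To our knowledge, the furthest results beyond (CARD) are those
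stated by G\"obel and Shelah \cite{GS}. Their Theorem 4.7 asserts both
realization theorems, with the same condition on $A$, whenever
$$|A|\leq\mu=\mu^{\aleph_0}<\lambda\leq 2^\mu \eqno(GS)$$
for some $\mu$. Their Theorem 4.8 adds, with a sketch of proof, the strong
limit cardinals of cofinality $\omega$. This suggests that every large
enough $\lambda$ should occur. We shall see that this is false, and we
determine the correct range.

For separable modules the answer involves a cardinal invariant. Let
$\kappa>\aleph_0$ be a strong limit cardinal of cofinality $\omega$. Then
$\delta(\kappa)$ denotes the least size of a set $F\subseteq R^\kappa$
with the following property: for every sequence $f_n$ $(n\in\omega)$ of
non-zero linear forms, each in finitely many coordinates, some $x\in F$
has $f_n(x)\neq0$ for infinitely many $n$. We have
$\kappa<\delta(\kappa)\leq 2^\kappa$ by (\ref{delta}).

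\medskip

{\bf Theorem \ref{main}} {\it Let $\lambda\geq\cont$, let $\kappa$ be the
largest beth number $\leq\lambda$, and consider the following statements.
\begin{enumerate}
\item[(a)] Every $R$-free algebra $A$ with $|A|^{\aleph_0}\leq\lambda$ is
realized by a slender separable module of cardinality $\lambda$.
\item[(b)] Some algebra is realized by a separable module of cardinality
$\lambda$.
\item[(c)] Some separable module of cardinality $\lambda$ has no free
summand of infinite rank.
\end{enumerate}
They are equivalent in each of the following cases.
\begin{enumerate}
\item[(1)] No cardinal $\leq\lambda$ is measurable and $\kappa$ is not
weakly compact. Then they hold if and only if either $\cf\kappa>\omega$,
or $\cf\kappa=\omega$ and $\lambda\geq\delta(\kappa)$.
\item[(2)] Some cardinal $\leq\lambda$ is strongly compact. Then they hold
if and only if $\cf\lambda>\omega$.
\item[(3)] $\nu^{\aleph_0}\leq\lambda$ for all $\nu<\lambda$. Then they
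hold if and only if $\cf\lambda>\omega$, or there is a separable $M$ of
size $\lambda$ with a submodule $M_0$ of smaller size and
$\Hom(M/M_0,R)=0$.
\end{enumerate}}

Case (1) settles the problem in ZFC for all $\lambda\geq\cont$ below the
first weakly compact cardinal, with no technical condition on $A$. There it
contains the range (GS), because (GS) forces $\cf\kappa>\omega$. It also
goes beyond that range: in a model of Gitik and Shelah it gives
realizations of size $\aleph_{\omega+1}<2^{\aleph_\omega}$ with
$\aleph_\omega$ a strong limit; see (\ref{cor}). Under the Singular
Cardinal Hypothesis (SCH), case (3) applies to every $\lambda\geq\cont$.

For $\aleph_0$-cotorsion-free modules in a $p$-adic topology the answer
is different, and it holds in ZFC with no upper bound on $\lambda$.

\medskip

{\bf Corollary \ref{padic}} {\it Let $A$ be $\aleph_0$-cotorsion-free for
the prime $p$ and let $\lambda>|A|^{\aleph_0}$. Then $A$ is realized by an
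$\aleph_0$-cotorsion-free module of cardinality $\lambda$ if and only if
$A$ is cotorsion-free or $\lambda^{\aleph_0}=\lambda$.}

\medskip

The new part is the necessity. It extends the obstruction of
\cite[Section 3]{GS} to all $\lambda$ with $\lambda^{\aleph_0}>\lambda$.

These results also correct \cite{GS}, which we quote in its arXiv version.
For $A$ the ring of $p$-adic integers, Theorem 4.7(a) of \cite{GS} fails
at every $\lambda$ which satisfies (GS) but not (CARD). An example is
$\aleph_\omega$ when $\cont=\aleph_1$ and $2^{\aleph_1}>\aleph_\omega$.
Theorem 4.7(b) fails at $\mu^{+\omega}$ if $\mu$ is strongly compact and
$2^\mu>\mu^{+\omega}$. Both parts of Theorem 4.8 fail at $\beth_\omega$.
The proof of Theorem 4.7 applies Proposition 4.6(c), a statement about
sequences of uncountable length, to a sequence of length $\omega$. We use
none of these three statements.

Our construction needs no Black Box. Inside a given module $\Pi$ of size
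$\lambda$ we find a slender submodule $G$ whose endomorphisms, after
subtracting a scalar from $A$, map all of $\Pi$ into $G$. Then we arrange
that $\Pi$, like a product, has only maps of finite rank into $G$.
Cardinal arithmetic enters only in this second step.

The paper \cite{GS} allows more general ground rings and topologies than
we do. We also leave open whether (c) implies (a) outside the cases
(1)--(3). A cardinal outside these cases can exist only above a weakly
compact cardinal, and only if SCH fails.

\section{Basic definitions and examples}

We write $Q$ for the quotient field of $R$, $QM=Q\otimes M$ and
$M^*=\Hom(M,R)$. `Almost all' means all but finitely many. Except in
Section 3(A), topologies and completions are $R$-adic, and $M$ is reduced
if $\bigcap_{s\neq0}sM=0$. Let $e_n$ be the unit vectors of $R^\omega$ and
put
$$D_0=R^{(\omega)},\qquad D=\{c\in R^\omega: c_n\to0\}.$$
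Then $|D|=\cont$ and $D/D_0$ is torsion-free and divisible.

A module $N$ is slender if every homomorphism $\theta:R^\omega\to N$ kills
almost all $e_n$. In that case $\theta(r)=\sum r_n\theta(e_n)$ for all
$r\in R^\omega$. A module is separable if and only if each finite subset
lies in a finitely generated free summand. For these facts see
\cite[Chapters III, IV]{EM}. It follows that pure submodules, products and
tensor products of separable modules are separable.

The first lemma is S\c{a}siada's argument. It shows in particular that $R$
and $R^{(\omega)}$ are slender.

\begin{lemma}\label{sas}
Let $Z$ be reduced and torsion-free. A homomorphism $\theta:D\to Z$ with
$|\theta(D)|<\cont$ kills almost all $e_n$.
\end{lemma}

\Pf Suppose $\theta(e_{n_i})\neq0$ for $n_0<n_1<\dots$. Choose non-zero
$s_0\,|\,s_1\,|\dots$ tending to $0$ with
$s_i\theta(e_{n_i})\notin s_{i+1}Z$. For $J\subseteq\omega$ put
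$c_J=\sum_{j\in J}s_je_{n_j}$. If $J$ and $J'$ first differ at $i$, then
$\theta(c_J)$ and $\theta(c_{J'})$ differ modulo $s_{i+1}Z$. \QED

\begin{definition}
Let $M$ be separable. A submodule $M_0$ is {\bf total} in $M$ if
$(M/M_0)^*=0$. As in \cite{GSS}, $M$ has {\bf almost trivial dual} if it
has no free summand of infinite rank. We call $M$ {\bf anti-slender} if
every homomorphism from $M$ into a slender separable module has finite
rank.
\end{definition}

A {\em null sequence} on $M$ is a sequence of non-zero $f_n\in M^*$ such
that each $x\in M$ is killed by almost all $f_n$. It defines a map
$M\to R^{(\omega)}$ whose image is free of infinite rank. Hence $M$ has
almost trivial dual exactly if it has no null sequence. Anti-slender
modules have almost trivial dual.

\begin{lemma}\label{basic}
(a) Let $M_0$ be total in $M$ and $N$ be separable. If $\psi:M\to N$ has
finite rank on $M_0$, then $\psi$ has finite rank.

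(b) If $L$ and $M$ are anti-slender, so is $L\otimes M$.
\end{lemma}

\Pf (a) Write $N=N_0\oplus N_1$ with $N_0\supseteq\psi(M_0)$ finitely
generated. The component of $\psi$ in $N_1$ kills $M_0$. It is zero
because $N_1^*$ separates the points of $N_1$.

(b) Let $N$ be slender and separable. Then $\Hom(L,N)$ is pure in $N^L$,
hence separable. It is also slender. Otherwise some
$\theta:R^\omega\to\Hom(L,N)$ has $\theta(e_n)\neq0$ for infinitely many
$n$. For these $n$ choose $f_n\in N^*$ with $f_n\circ\theta(e_n)\neq0$.
Since $N$ is slender, these composites form a null sequence on $L$, which
is impossible.

A map $L\otimes M\to N$ corresponds to a map $M\to\Hom(L,N)$. The image
of the latter has finite rank and consists of maps of finite rank. This
proves (b). \QED

Our examples are modules of functions. For a $\sigma$-algebra $\Sigma$ on
a set $X$, let $C(\Sigma)$ consist of all $x\in R^X$ whose fibres belong
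to $\Sigma$. This is a pure submodule of $R^X$. Every infinite
$Y\subseteq R^X$ lies in some $C(\Sigma)$ of size at most
$|Y|^{\aleph_0}$. If $U$ is a countably complete ultrafilter of $\Sigma$,
then $\lim_Ux$ denotes the value whose fibre is in $U$. The next lemma is
a form of the theorem of {\L}o\'s and Eda; see \cite[Chapter III]{EM}.

\begin{lemma}\label{los}
Let $N$ be slender and $\psi:C(\Sigma)\to N$ be a homomorphism. There are
finitely many countably complete ultrafilters $U_i$ of $\Sigma$ and
$y_i\in N$ such that $\psi(x)=\sum_i(\lim_{U_i}x)y_i$. In particular
$C(\Sigma)$ is anti-slender.
\end{lemma}

\Pf For disjoint $E_n\in\Sigma$ almost all $\psi(1_{E_n})$ vanish, and
$\psi(\sum r_n1_{E_n})=\sum r_n\psi(1_{E_n})$. Let ${\cal N}$ consist of
those $E\in\Sigma$ with $\psi(1_{E'})=0$ for all $E'\subseteq E$ in
$\Sigma$. It follows that ${\cal N}$ is a $\sigma$-ideal, that $\psi$
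kills the functions with support in ${\cal N}$, and that $\Sigma/{\cal N}$
has no infinite antichain. So $\Sigma/{\cal N}$ is finite. Represent its
atoms by sets $E_i$, and put $U_i=\{E:E_i\setminus E\in{\cal N}\}$ and
$y_i=\psi(1_{E_i})$. \QED

\begin{corollary}\label{total}
If a separable module $M$ of infinite size $\lambda$ has a total submodule
$M_0$ with $|M_0|^{\aleph_0}\leq\lambda$, then there is an anti-slender
module of size $\lambda$.
\end{corollary}

\Pf Let $M\subseteq R^X$ and choose $C(\Sigma)\supseteq M_0$ of size
$\leq\lambda$. Then $C(\Sigma)$ is total in the pure closure of
$M+C(\Sigma)$ in $R^X$. Apply (\ref{los}) and (\ref{basic})(a). \QED

\begin{lemma}\label{seq}
Let $M_n$ $(n\in\omega)$ be anti-slender and $F\subseteq\prod M_n$. Suppose
that for all $f_n\in M_n^*$, infinitely many of them non-zero, some
$x\in F$ has $f_n(x_n)\neq0$ infinitely often. Then the pure closure of
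$\bigoplus M_n+\sum_{x\in F}R^\omega x$ in $\prod M_n$ is anti-slender.
Here $rx=(r_nx_n)_n$.
\end{lemma}

\Pf Let $\psi$ map this module into a slender separable $N$. For $x\in F$
we have $\psi(x_n)=0$ for almost all $n$, and
$\psi(R^\omega x)\subseteq\psi(\bigoplus M_n)$. Choose $g_n\in N^*$ so
that $f_n=g_n\psi\rest M_n$ is non-zero whenever $\psi(M_n)\neq0$. The
hypothesis shows that $\psi(M_n)=0$ for almost all $n$. The remaining
$\psi(M_n)$ have finite rank, hence so has $\psi$. \QED

\begin{corollary}\label{wide}
If there is an anti-slender module of size $\lambda\geq\cont$, then there
is one of size $\lambda$ containing $\lambda$ elements which are pairwise
incongruent modulo every prime of $R$.
\end{corollary}

\Pf The given module $M$ embeds in its $p$-adic completion, so
$|M/pM|^{\aleph_0}\geq\lambda$ for each prime $p$. Split $\omega$ into
infinite sets $J_p$, one for each $p$. Choose $\lambda$ elements of
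$M^\omega$ whose restrictions to each $J_p$ are distinct modulo $p$. Let
$F$ consist of these elements and the constant sequences. Since $M$ has no
null sequence, (\ref{seq}) applies with $M_n=M$. \QED

We close this section with bounds for $\delta(\kappa)$. Let $d(\kappa)$ be
the least size of a set $F\subseteq\{0,1\}^\kappa$ such that every
countable partial function from $\kappa$ to $\{0,1\}$ extends to a member
of $F$.

\begin{lemma}\label{delta}
Let $\kappa>\aleph_0$ be a strong limit cardinal of cofinality $\omega$.

(a) $\kappa<\delta(\kappa)\leq d(\kappa)\leq2^\kappa$.

(b) Assume GCH below $\kappa$. Let $\nu_n<\kappa$ be infinite cardinals
such that, for $i=1,2,3$, any $\lambda$ members of $\prod_n\nu_n^{+i}$ are
bounded modulo finite sets. Then $\delta(\kappa)>\lambda$.
\end{lemma}

\Pf (a) Let $F\subseteq R^\kappa$ be the union of an increasing chain of
sets $F_n$ of size $<\kappa$. As $|R^{F_n}|<\kappa$, there are
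$i_n\neq j_n$ with $x(i_n)=x(j_n)$ for all $x\in F_n$. Each $x\in F$ is
killed by almost all of the forms $x(i_n)-x(j_n)$. So
$\delta(\kappa)>\kappa$.

Now let non-zero forms $f_n$ be given. They involve a countable set $C$ of
coordinates. Each set $\{x\in\{0,1\}^C:f_n(x)\neq0\}$ has product measure
at least $1/2$, so some $x$ lies in infinitely many of them. Hence
$\delta(\kappa)\leq d(\kappa)$.

(b) Let $|F|\leq\lambda$. Enumerate $R^{\nu_n^{++}}$ in type $\nu_n^{+3}$.
By the hypothesis for $i=3$ there are initial segments $F_n$ of size
$\leq\nu_n^{++}$ such that each $x\in F$ has $x\rest\nu_n^{++}\in F_n$ for
almost all $n$. Repeating this with $i=2$ and $i=1$, we reach
$|F_n|\leq\nu_n$. Now $|R^{F_n}|<\nu_n^{++}$, and we choose $i_n,j_n$ as
in (a). \QED

\begin{remark}\label{models}
{\rm Under SCH we have $\delta(\kappa)=\kappa^+=2^\kappa$. Relative to
large cardinals, $\delta(\kappa)$ can differ from either value. Gitik and
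Shelah \cite{GiS} give a model with GCH below $\aleph_\omega$,
$2^{\aleph_\omega}=\aleph_{\omega+2}$ and
$d(\aleph_\omega)=\aleph_{\omega+1}$. There
$\delta(\aleph_\omega)<2^{\aleph_\omega}$. In the extender based Prikry
extension of Gitik and Magidor, with a long enough extender, GCH holds
below $\kappa$ and $\prod\rho_n^{+i}$ has true cofinality $\kappa^{+i}$
modulo finite sets for $i=2,3,4$, where $(\rho_n)$ is the normal Prikry
sequence; see \cite[Section 4]{Me}. There $\delta(\kappa)>\kappa^+$, by
(b) with $\nu_n=\rho_n^+$.}
\end{remark}

\section{Cardinals without a realization theorem}

(A) Fix a prime $p$. In this part we use the $p$-adic topology, and $J_p$
is the completion of $R$. A reduced torsion-free module $G$ is
cotorsion-free if $\Hom(J_p,G)=0$. It is $\aleph_0$-cotorsion-free if all
homomorphisms from complete modules into $G$ have finite rank over $J_p$.
Here $\Fin G$ consists of the endomorphisms which map $G$ into a finitely
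generated $J_p$-submodule of $\widehat G$ contained in $G$.

\begin{theorem}\label{nonex}
Let $G$ be reduced and torsion-free with $\End G=A\oplus\Fin G$. If $A$ is
not cotorsion-free, then $|G|^{\aleph_0}=|G|$.
\end{theorem}

\Pf Let $0\neq h:J_p\to A$ and $a=h(1)$, so $a\neq0$. By continuity
$\pi\cdot ax=h(\pi)x\in G$ for all $x\in G$ and $\pi\in J_p$. Hence $G$
contains the $J_p$-module generated by $aG$. If this module had finite
rank it would be finitely generated, and $a$ would lie in $\Fin G$. So
there are $J_p$-independent elements $y_n$ $(n\in\omega)$ with
$J_py_n\subseteq G$.

Let $\lambda=|G|$ and suppose $\lambda^{\aleph_0}>\lambda$. Lift a basis
of $G/pG$ to elements $b_i\in G$ $(i\in I)$. Every $x\in G$ has a unique
expansion $\sum f_i(x)b_i$ with coefficients in $J_p$ and countable
support. Thus $\lambda^{\aleph_0}\leq(|I|\cdot|J_p|)^{\aleph_0}$. Since
$|J_p|^{\aleph_0}=|J_p|\leq\lambda$, we get
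$|I|^{\aleph_0}>\lambda\geq\cont$.

Identify $I$ with the tree ${}^{<\omega}|I|$. A countable set meets at
most $\cont$ branches in an infinite set, and there are more than
$\lambda$ branches. So some branch $\{i_n:n\in\omega\}$ meets the support
of every $x\in G$ in a finite set. Therefore
$$\varphi_k(x)=\sum_{n\geq k}p^{n-k}f_{i_n}(x)y_n$$
defines endomorphisms of $G$. We have $\varphi_0\notin\Fin G$, while
$\varphi_0-p^k\varphi_k\in\Fin G$ for all $k$. Hence
$\End G/\Fin G\cong A$ is not reduced. But $A$ is contained in the reduced
module $\End G$, a contradiction. \QED

\begin{corollary}\label{padic}
Let $A$ be $\aleph_0$-cotorsion-free for the prime $p$ and let
$\lambda>|A|^{\aleph_0}$. Then $A$ is realized by an
$\aleph_0$-cotorsion-free module of cardinality $\lambda$ if and only if
$A$ is cotorsion-free or $\lambda^{\aleph_0}=\lambda$.
\end{corollary}

\Pf Necessity is (\ref{nonex}). For $\lambda^{\aleph_0}=\lambda>|A|$ the
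required module is constructed in \cite[p.~470]{CG}. If $A$ is
cotorsion-free and $|A|<\mu=\mu^{\aleph_0}\leq\lambda$, then
\cite[Theorem 4.1]{GS} and its proof give a cotorsion-free $G$ of size
$\lambda$ with $\End G=A$. For this $G$ we have $\Fin G=0$, and we may
take $\mu=(|A|^{\aleph_0})^+$. \QED

\begin{remark}
{\rm The restriction to one prime is needed. In the topology given by two
primes $p,q$ of $\Z$, the ring $\Z_{(q)}\times J_p$ is realized in every
cardinality $\lambda>\cont$. Take $G_1\oplus G_2$, where $G_1$ is
cotorsion-free of size $\lambda$ with $\End G_1=\Z_{(q)}$ and $G_2$ of
size $(\cont)^+$ realizes $J_p$. By divisibility there are no non-zero
maps between the two summands.}
\end{remark}

(B) We return to separable modules and the $R$-adic topology.

\begin{lemma}\label{nec}
A separable module $G$ which realizes some algebra $A$ has almost trivial
dual.
\end{lemma}

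\Pf Suppose $G=G'\oplus R^{(\omega)}$, and take $c\in D$ with all
$c_n\neq0$. The map which kills $G'$ and sends $e_n$ to $c_ne_n$ gives a
non-zero element of $\End G/\Fin G\cong A$ divisible by every $s\neq0$.
But $A\subseteq\End G$ is reduced. \QED

The ultrafilter argument in part (c) below is familiar from work on
radicals of abelian groups; see Eda, Abe \cite{EA}.

\begin{proposition}\label{obst}
Let $M$ be separable of uncountable size $\lambda$, with almost trivial
dual.

(a) If $\cf\lambda=\omega$, then $M$ has a total submodule of size
$<\lambda$.

(b) If $\aleph_0<\kappa\leq\lambda$ and $\kappa$ is a strong limit of
cofinality $\omega$, then $\lambda\geq\delta(\kappa)$. In particular
$\lambda\neq\kappa$.

(c) If some $\chi\leq\lambda$ is strongly compact, then
$\cf\lambda>\omega$.
\end{proposition}

\Pf (a) Write $M$ as the union of a chain of submodules $M_n$ of size
$<\lambda$. If none is total, then non-zero functionals $f_n$ with
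$f_n(M_n)=0$ form a null sequence.

(b) From $|M|\leq2^{|M^*|}$ we get $|M^*|\geq\kappa$. So there are
$\kappa$ independent functionals, and they define a map $M\to R^\kappa$.
Every non-zero form in finitely many coordinates induces a non-zero
functional on $M$. As $M$ has no null sequence, its image in $R^\kappa$
has the property defining $\delta(\kappa)$.

(c) Suppose $\cf\lambda=\omega$. By (a) there is a total submodule $M_0$,
and we may enlarge it so that $\nu=|M_0|$ is regular with
$\chi\leq\nu<\lambda$. For $Y\in[M_0]^{<\chi}$ let $\overline Y$ be the
intersection of the kernels of all $f\in M^*$ which kill $Y$. If
$x\in\overline Y$, then $f(x)$ depends only on $f\rest Y$, for every
$f\in M^*$. Hence $|\overline Y|\leq|R|^{|R^Y|}<\chi$.

By Solovay's theorem \cite{So}, $\nu^{<\chi}=\nu$ for all regular
$\nu\geq\chi$. So some $x\in M$ lies in no $\overline Y$. Choose
$f_Y\in M^*$ killing $Y$ but not $x$, and a fine $\chi$-complete
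ultrafilter $U$ on $[M_0]^{<\chi}$. Since $R$ is countable,
$f(m)=\lim_Uf_Y(m)$ defines a functional. It kills $M_0$ but not $x$, a
contradiction. \QED

\section{Realizing free algebras}

In part (A) we construct $G$ inside a given module $\Pi$. In part (B) we
obtain $\Pi$ from any anti-slender module of size $\lambda$, and in part
(C) we find such modules.

\medskip

(A) For a free module $W$ let $Z(W)$ be the completion of $W\otimes D_0$.
Once a basis of $W$ is fixed, an element of $Z(W)$ has a component in
$\widehat{D_0}$ at each basis element, and only countably many components
are non-zero. For a submodule $H\subseteq D$, the module
$W\otimes H\subseteq Z(W)$ consists of the elements of finite support with
all components in $H$.

Fix $d_0,\dots,d_6\in D$ which are independent modulo $D_0$. The next
lemma is proved by a diagonalization of length $\cont$, a standard method
for subgroups of the Baer--Specker group; compare \cite{DIK}.

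\begin{lemma}\label{test}
There is a module $H$ with $D_0\subseteq H\subseteq D$ such that the $d_t$
are independent modulo $H$ and the following holds. Let $W$ be free of
rank $\aleph_0$, let $E\subseteq Z(W)$ be a countable submodule, and let
$\theta:D\to Z(W)$ be a homomorphism with
$\theta(H)\subseteq Q(E+W\otimes H)$. Then there is $w\in W$ with
$\theta(e_n)=w\otimes e_n$ for almost all $n$.
\end{lemma}

\Pf We may fix $W$. A homomorphism $D\to Z(W)$ is determined by its values
on $D_0$. So we can list as $(\theta_\beta,E_\beta)$ $(\beta<\cont)$ all
pairs $(\theta,E)$ for which no such $w$ exists. We choose $c_\beta\in D$
inductively. With $H_\beta=D_0+\sum_{\gamma<\beta}Rc_\gamma$, we require
that the $d_t$ be independent modulo $H_\beta$ and that
\begin{equation}\label{omit}
\theta_\gamma(c_\gamma)\notin Q(E_\gamma+W\otimes H_\beta)
\quad\mbox{for all }\gamma<\beta.
\end{equation}
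Both conditions pass to limits, and $H=\bigcup H_\beta$ will be as
required.

At stage $\beta$ let $L_0$ be the $Q$-span of
$W\otimes(H_\beta+\sum Rd_t)$, the $E_\gamma$ $(\gamma\leq\beta)$ and the
$\theta_\gamma(c_\gamma)$ $(\gamma<\beta)$. Choose a subspace
$K\subseteq QD$ of size $<\cont$, containing $H_\beta$ and the $d_t$, such
that $L_0\cap(W\otimes QD)\subseteq W\otimes K$. Then $L=L_0+W\otimes K$
has size $<\cont$, and
\begin{equation}\label{cap}
L\cap(W\otimes QD)=W\otimes K.
\end{equation}

We claim that some $c\in D\setminus K$ has
$\theta_\beta(c)\notin L+QW\otimes c$. Otherwise choose $w_c\in QW$ with
$\theta_\beta(c)-w_c\otimes c\in L$ for each $c\in D\setminus K$. If
$c,c'$ are independent modulo $K$, then
$$(w_{c+c'}-w_c)\otimes c+(w_{c+c'}-w_{c'})\otimes c'\in L,$$
and (\ref{cap}) gives $w_c=w_{c'}$. As $QD/K$ has infinite dimension, all
$w_c$ are equal to a single $w$. The set $D\setminus K$ generates $D$, so
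$c\mapsto\theta_\beta(c)-w\otimes c$ maps $D$ into $L$. Clearing the
denominator of $w$ and applying Lemma \ref{sas}, we get
$\theta_\beta(e_n)=w\otimes e_n$ for almost all $n$. Then $w\in W$ by
purity, contrary to the choice of $\theta_\beta$.

Let $c_\beta$ be such an element $c$. The $d_t$ stay independent, and
(\ref{omit}) holds at stage $\beta+1$ for $\gamma=\beta$. Suppose it fails
for some $\gamma<\beta$, say $\theta_\gamma(c_\gamma)=l+w\otimes c_\beta$
with $l\in Q(E_\gamma+W\otimes H_\beta)$ and $w\in QW$. Then
$w\otimes c_\beta\in L$, so $w=0$ by (\ref{cap}). This contradicts the
induction hypothesis. \QED

Let $A$ be $R$-free with basis $Y$, let $\lambda\geq|A|+\cont$, and put
$V=\bigoplus_{\xi<\lambda}Av_\xi$. We need the following consequence of
Shelah's method from \cite{Sh}, for which see \cite{Go,Co,GM}:
{\em a vector space of any infinite dimension has five subspaces which
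are simultaneously invariant only under the scalar maps.}

\begin{lemma}\label{elev}
There are $A$-submodules $V_1,\dots,V_6$ of $V$, pure over $R$, such that
every $\sigma\in\End_RV$ which leaves them invariant is multiplication by
an element of $A$.
\end{lemma}

\Pf Let $F=\bigoplus Rv_\xi$, so $V=A\otimes F$. Intersect $F$ with five
such subspaces of $QF$ to obtain $F_1,\dots,F_5$, and put
$V_t=A\otimes F_t$. Put $V_6=\bigoplus_{a\in A}A(v_{i(a)}+av_{j(a)})$,
where all the indices $i(a),j(a)$ are distinct. The matrix entries of
$\sigma$ with respect to $V=\bigoplus_{b\in Y}b\otimes F$ leave the $F_t$
invariant, so they are scalars. Hence $\sigma=\tau\otimes1$ with
$\tau\in\End_RA$. Invariance of $V_6$ gives $\tau(a)=\tau(1)a$. \QED

Let $B=V\otimes D_0$, so that $\widehat B=Z(V)$.

\begin{proposition}\label{engine}
Let $\Pi$ be an $A$-submodule of $\widehat B$ of size $\lambda$ which is
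pure over $R$ and contains $V\otimes D$. Then there is a slender, $R$-pure
$A$-submodule $G$ with $B\subseteq G\subseteq\Pi$ and the following
property. For every $\varphi\in\End_RG$ there is $a\in A$ such that
$\varphi-a$ extends to a homomorphism $\Pi\to G$.
\end{proposition}

\Pf Write $\Pi=\{y_\xi:\xi<\lambda\}$. Supports are countable, so we can
choose distinct $\rho(\xi)<\lambda$ such that all $y_\eta$ $(\eta\leq\xi)$
have component $0$ at all $bv_{\rho(\xi)}$ $(b\in Y)$. Take $H$ from Lemma
\ref{test} and put $H'=H\oplus\bigoplus_{t=1}^6Rd_t$. Define
$$G_0=V\otimes H+\sum_{t=1}^6V_t\otimes d_t,\qquad
g_\xi=y_\xi+v_{\rho(\xi)}\otimes d_0,$$
and let $G$ be the pure closure of $G_0+\sum_\xi Ag_\xi$ in $\Pi$. The
choice of $\rho$ has the following consequence.

\medskip

$(*)$ Let $x=h+\sum a_\xi g_\xi$ with $h\in V\otimes H'$, and let $\xi$ be
the largest index with $a_\xi\neq0$. If $b\in Y$ occurs in $a_\xi$ with
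coefficient $r\neq0$, then the component of $x$ at $bv_{\rho(\xi)}$ lies
in $rd_0+H'$, hence outside $QH'$.

\medskip

In particular $G\cap(V\otimes H')\subseteq QG_0$. Since $V_t$ is pure, we
get
\begin{equation}\label{Vt}
v\otimes d_t\in G\ \Longrightarrow\ v\in V_t\qquad(v\in V,\ 1\leq t\leq6).
\end{equation}
Next we show:

\medskip

$(**)$ If $\theta:D\to\widehat B$ is a homomorphism with
$\theta(H)\subseteq G$, then there is $v\in V$ with
$\theta(e_n)=v\otimes e_n$ for almost all $n$.

\medskip

Closing off in $\omega$ steps, we find a countably infinite
$I\subseteq\lambda$ and a subalgebra $A_0$ spanned by a countable subset
of $Y$ with the following property. For $W=\bigoplus_{i\in I}A_0v_i$, the
module $Z(W)$ contains all $\theta(e_n)$, and it contains $y_\xi$ whenever
$\rho(\xi)\in I$. By continuity $\theta(D)\subseteq Z(W)$ and
$A_0Z(W)\subseteq Z(W)$. So
$$E=\sum_{\rho(\xi)\in I}A_0g_\xi+\sum_{t=1}^6W\otimes d_t$$
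is a countable submodule of $Z(W)$.

If an element $x$ as in $(*)$ lies in $Z(W)$, then $(*)$ gives
$\rho(\xi)\in I$ and $a_\xi\in A_0$ for its largest index. Thus
$a_\xi g_\xi\in E$, and we may subtract this term and repeat. We end with
an element of $(V\otimes H')\cap Z(W)=W\otimes H'$. Hence
$G\cap Z(W)\subseteq Q(E+W\otimes H)$, and Lemma \ref{test} proves $(**)$.

Let $\theta:R^\omega\to G$. Apply $(**)$ to $\theta\rest D$ and to its
composite with the shift $e_n\mapsto e_{n+1}$. We get $v,v'\in V$ with
$v\otimes e_{n+1}=\theta(e_{n+1})=v'\otimes e_n$ for almost all $n$. Hence
$v=0$, and $G$ is slender.

Now let $\varphi\in\End G$ and extend it to $\widehat B=\widehat G$. For
$v\in V$ apply $(**)$ to $c\mapsto\varphi(v\otimes c)$. This gives a
unique $\sigma(v)\in V$ with $\varphi(v\otimes e_n)=\sigma(v)\otimes e_n$
for almost all $n$, and $\sigma$ is $R$-linear. For all $c\in D$ we have
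\begin{equation}\label{diff}
\varphi(v\otimes c)-\sigma(v)\otimes c=
\sum_nc_n\bigl(\varphi(v\otimes e_n)-\sigma(v)\otimes e_n\bigr)\in G,
\end{equation}
because the sum is finite. Taking $v\in V_t$ and $c=d_t$, we see from
(\ref{Vt}) that $\sigma(V_t)\subseteq V_t$. By Lemma \ref{elev}, $\sigma$
is multiplication by some $a\in A$. By (\ref{diff}), $\varphi-a$ maps
$V\otimes D$ into $G$. It also maps each $g_\xi$ into $G$, and hence each
$y_\xi$. \QED

(B) We first embed $A$ in an anti-slender module.

\begin{lemma}\label{hull}
There is an $A$-module $L$ of size $\leq|A|^{\aleph_0}$ which is
anti-slender over $R$ and contains $A$ as an $R$-pure $A$-submodule.
\end{lemma}

\Pf View $A=R^{(Y)}$ as a pure submodule of $R^Y$. The product
$\Hom_R(A,R^Y)=R^{Y\times Y}$ is an $A$-module by $(ah)(b)=h(ba)$. The map
$a\mapsto(b\mapsto ba)$ embeds $A$ in it as an $A$-submodule, and
evaluation at $1$ shows that this submodule is pure. Choose an increasing
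chain of $\sigma$-algebras $\Sigma_i$ $(i<\omega_1)$ on $Y\times Y$, each
of size $\leq|A|^{\aleph_0}$, with $A\subseteq C(\Sigma_0)$ and
$AC(\Sigma_i)\subseteq C(\Sigma_{i+1})$. Their union $\Sigma$ is a
$\sigma$-algebra, and $L=C(\Sigma)=\bigcup C(\Sigma_i)$ is as required by
Lemma \ref{los}. \QED

\begin{proposition}\label{ambient}
Suppose $|A|^{\aleph_0}\leq\lambda$ and there is an anti-slender module
$M$ of size $\lambda$. Then some anti-slender module $\Pi$ satisfies the
hypotheses of Proposition \ref{engine}.
\end{proposition}

\Pf Take $M$ as in Corollary \ref{wide} and $L$ as in Lemma \ref{hull}.
The $A$-module $P=L\otimes M\otimes R^\omega$ has size $\lambda$ and is
anti-slender by Lemma \ref{basic}(b). For $u\in L\otimes M$ and
$c\in R^\omega$ we write $uc$ for $u\otimes c\in P$.

Let $P=\{z_\xi:\xi<\lambda\}$ without repetition. Choose an increasing
chain of submodules $M_\xi\subseteq M$ of size $\leq|\xi|+\aleph_0$, and
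elements $m_\xi\in M_{\xi+1}$, such that
$$z_\xi\in L\otimes M_\xi\otimes R^\omega,\qquad
m_\xi\notin M_\xi+pM\ \mbox{ for all primes }p.$$
This is possible because there are countably many primes, and each
$M_\xi+pM$ contains at most $|M_\xi|$ of the $\lambda$ elements given by
Corollary \ref{wide}. Put
$$u_\xi=1\otimes m_\xi,\qquad w_{\xi n}=z_\xi+u_\xi e_n.$$

We claim that $\sum a_{\xi n}w_{\xi n}\in pP$ implies $a_{\xi n}\in pA$
for all $\xi,n$. Otherwise let $\xi$ be largest such that some
$a_{\xi n}\notin pA$. Choose $f:M\to R/pR$ with $f(M_\xi)=0$ and
$f(m_\xi)=1$. The induced map $P\to(L/pL)\otimes R^\omega$ gives
$\sum_n(a_{\xi n}+pL)\otimes e_n=0$. So $a_{\xi n}\in pL\cap A=pA$ for all
$n$, a contradiction.

Hence the $w_{\xi n}$ freely generate an $A$-submodule which is pure in
$P$. It also has the basis $b_{\xi0}=w_{\xi0}$,
$b_{\xi n}=w_{\xi n}-w_{\xi,n-1}$ $(n>0)$. We identify it with $B$ by
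$b_{\xi n}=v_\xi\otimes e_n$. Let $\Pi$ be the closure of $B$ in $P$. Then
$\Pi/B$ is the divisible part of $P/B$. So $\Pi$ is pure in $P$, hence
separable, and it embeds over $B$ as an $R$-pure $A$-submodule of
$\widehat B$. For $c\in D$ and $c'=(c_{n+1})_n$, the series
$$\sum_nc_nb_{\xi n}=c_0z_\xi+u_\xi c-u_\xi c'$$
converges in $P$. Thus $V\otimes D\subseteq\Pi$.

Let $\psi:\Pi\to N$ with $N$ slender and separable. We use the following
observation. If $x_n\in B$ and $\sum c_nx_n$ converges in $P$ for all
$c\in D$, then $\psi(x_n)=0$ for almost all $n$. To see this, fix $c\in D$
with all $c_n\neq0$ and apply slenderness to
$r\mapsto\psi(\sum r_nc_nx_n)$.

Taking $x_n=b_{\xi n}$, we find that $\psi(w_{\xi n})$ is eventually
constant in $n$. Call this value $\overline\psi(z_\xi)$. Suppose that a
finite sum $\sum r_iz_{\xi_i}$ with $r_i\in R$ equals some $b\in B$. Then
$$x_n=\sum r_iw_{\xi_in}-b=\Bigl(\sum r_iu_{\xi_i}\Bigr)e_n$$
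lies in $B$, and the observation applies to this sequence. Hence
$\sum r_i\overline\psi(z_{\xi_i})=\psi(b)$. The case $b=0$ shows that
$\overline\psi:P\to N$ is linear, and the general case shows that it
extends $\psi\rest B$. Since $P$ is anti-slender, $\psi$ has finite rank
on $B$. As $\Pi/B$ is divisible, $B$ is total in $\Pi$. So $\psi$ has
finite rank by Lemma \ref{basic}(a). \QED

\begin{theorem}\label{real}
Suppose there is an anti-slender module of cardinality $\lambda$. Then
every $R$-free algebra $A$ with $|A|^{\aleph_0}\leq\lambda$ is realized by
a slender separable module of cardinality $\lambda$.
\end{theorem}

\Pf Take $\Pi$ from Proposition \ref{ambient} and $G$ from Proposition
\ref{engine}. Then $G$ is slender and separable of size $\lambda$. So
every homomorphism $\Pi\to G$ has finite rank, and $\End G=A+\Fin G$.
Every non-zero $a\in A$ has infinite rank on $B$. Hence $A$ acts
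faithfully and the sum is direct. \QED

(C) One more combinatorial fact is needed. It is a variant of results of
Mr\'owka \cite{Mr} and Juh\'asz \cite{Ju} on closed discrete subsets of
powers of $\omega$.

\begin{lemma}\label{sigma}
Let $\kappa$ be a beth number of uncountable cofinality which is not
weakly compact, and suppose no cardinal $\leq\kappa$ is measurable. Then a
set $X$ of size $\kappa$ carries a $\sigma$-algebra $\Sigma$ of size
$\kappa$, containing the singletons, such that every countably complete
ultrafilter $U$ of a $\sigma$-algebra $\Sigma'\supseteq\Sigma$ on $X$
contains a singleton.
\end{lemma}

\Pf Note that $\kappa^{\aleph_0}=\kappa$. We shall list at most $\kappa$
partitions $\pi$ of $X$, each with $2^{|\pi|}\leq\kappa$. Let $\Sigma$ be
generated by the singletons and, for each $\pi$, all unions of pieces of
$\pi$. Then $|\Sigma|=\kappa$. As there is no measurable cardinal
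$\leq\kappa$, the ultrafilter $U$ contains a piece of each $\pi$.

If $\kappa=2^\nu$, take $X=\{0,1\}^\nu$. For each $i<\nu$ list the
partition by the value at $i$. For each $z\in X$ list the partition by the
first place of difference from $z$, with $\{z\}$ as one more piece. The
pieces which $U$ selects from the partitions of the first kind determine a
point $z$. From the partition belonging to $z$ it can then select only
$\{z\}$.

Otherwise $\kappa$ is a strong limit. If $\kappa$ is singular, list a
partition of $X$ into $\cf\kappa$ sets $X_i$ of size $<\kappa$. For each
$i$ also list the partition into $X\setminus X_i$ and the singletons of
$X_i$. Then $U$ contains some $X_i$, and hence a singleton.

If $\kappa$ is regular, it is inaccessible and not weakly compact, so we
may take for $X$ a $\kappa$-Aronszajn tree. For $\beta<\kappa$ list the
partition into the singletons below level $\beta$ and the cones over the
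nodes of level $\beta$. If $U$ selected a cone for every $\beta$, the
roots of these cones would form a cofinal branch. \QED

\begin{theorem}\label{main}
Let $\lambda\geq\cont$, let $\kappa$ be the largest beth number
$\leq\lambda$, and consider the following statements.
\begin{enumerate}
\item[(a)] Every $R$-free algebra $A$ with $|A|^{\aleph_0}\leq\lambda$ is
realized by a slender separable module of cardinality $\lambda$.
\item[(b)] Some algebra is realized by a separable module of cardinality
$\lambda$.
\item[(c)] Some separable module of cardinality $\lambda$ has almost
trivial dual.
\end{enumerate}
They are equivalent in each of the following cases.
\begin{enumerate}
\item[(1)] No cardinal $\leq\lambda$ is measurable and $\kappa$ is not
weakly compact. Then they hold if and only if either $\cf\kappa>\omega$,
or $\cf\kappa=\omega$ and $\lambda\geq\delta(\kappa)$.
\item[(2)] Some cardinal $\leq\lambda$ is strongly compact. Then they hold
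if and only if $\cf\lambda>\omega$.
\item[(3)] $\nu^{\aleph_0}\leq\lambda$ for all $\nu<\lambda$. Then they
hold if and only if $\cf\lambda>\omega$, or some separable module of size
$\lambda$ has a total submodule of smaller size.
\end{enumerate}
\end{theorem}

\Pf Taking $A=R$ shows that (a) implies (b), and (b) implies (c) by Lemma
\ref{nec}. If $\cf\kappa=\omega$, then $\kappa$ is a strong limit by
K\"onig's theorem. So by Proposition \ref{obst}, (c) implies the condition
stated in each of the three cases. By Theorem \ref{real}, it remains to
derive an anti-slender module of size $\lambda$ from each condition.

(3) If $\cf\lambda>\omega$, then $\lambda^{\aleph_0}=\lambda$, and
Corollary \ref{total} applies with $M=M_0=R^{(\lambda)}$. Otherwise it
applies to the given module and its total submodule.

(2) By Solovay's theorem, quoted in the proof of Proposition \ref{obst},
the hypothesis of (3) holds.

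(1) Suppose first that $\cf\kappa>\omega$, and take $X,\Sigma$ from Lemma
\ref{sigma}. Since $\lambda<2^\kappa$, there are distinct subsets $X_\xi$
$(\xi<\lambda)$ of $X$. Let $\Sigma_\xi$ be the $\sigma$-algebra generated
by $\Sigma$ and $X_\xi$, and let $M$ be the pure closure of
$\sum_\xi C(\Sigma_\xi)$ in $R^X$. Each $C(\Sigma_\xi)$ has size $\kappa$,
so $|M|=\lambda$. By Lemmas \ref{los} and \ref{sigma}, every functional on
$C(\Sigma_\xi)$ is a finite combination of evaluations at points. Hence
$R^{(X)}$ is total in $M$. As $\kappa^{\aleph_0}=\kappa\leq\lambda$,
Corollary \ref{total} applies.

Now suppose $\cf\kappa=\omega$ and $\delta(\kappa)\leq\lambda<2^\kappa$.
Choose $F\subseteq R^\kappa$ of size $\lambda$ with the property defining
$\delta(\kappa)$. Split $\kappa$ into sets $X_n$ $(n\in\omega)$ of size
$<\kappa$, and put $M_n=R^{X_n}$. Then $|M_n|<\kappa$. By Lemma \ref{los},
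$M_n$ is anti-slender. There is no measurable cardinal $\leq\kappa$, so
the same lemma shows that each functional on $M_n$ is a form in finitely
many coordinates. Thus $F\subseteq\prod M_n$ satisfies the hypothesis of
Lemma \ref{seq}, which gives an anti-slender module of size $\lambda$.
\QED

Combining case (1) with Lemma \ref{delta} and Remark \ref{models}, we
obtain the following explicit statements.

\begin{corollary}\label{cor}
Let $A$ be $R$-free and $\lambda\geq|A|^{\aleph_0}$, and suppose no
cardinal $\leq\lambda$ is weakly compact.

(a) If there is no strong limit $\kappa$ of cofinality $\omega$ with
$\kappa\leq\lambda<2^\kappa$, then $A$ is realized by a separable module
of size $\lambda$.

(b) Under SCH, $A$ is realized by a separable module of size $\lambda$ if
and only if $\lambda$ is not a strong limit of cofinality $\omega$.

(c) In the model of \cite{GiS} described in Remark \ref{models}, every
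$R$-free algebra of size $<\aleph_\omega$ is realized by a separable
module of size $\aleph_{\omega+1}$. This cardinal satisfies neither
{\rm (CARD)} nor {\rm (GS)}.
\end{corollary}

\end{document}
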